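# Identification of a Piecewise Constant Variable Order in One-Dimensional Subdiffusion: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Jin and Kian showed that one boundary flux measurement determines a monotone piecewise constant order in one-dimensional subdiffusion, together with the length of the interval. We give a short, self-contained proof that does not expand the data. Green's formula for two candidate orders gives an exact identity in the Laplace domain, and a single limit in this identity shows that the orders agree. Their hypothesis $\max\alpha<2\min\alpha$ is not needed for this. The same formula yields their first-order expansion of the flux and their theorem on the range of the order in an unknown medium.

## 1. Introduction

This note concerns the recovery of a space-dependent order in a subdiffusion equation on an interval. Given $L>0$ and a piecewise constant function $\alpha:(0,L)\to(0,1)$, consider

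$$
\rho(x)\,\partial_t^{\alpha(x)}U-\partial_x(\sigma(x)\partial_xU)+q(x)U=0\quad\text{in }(0,\infty)\times(0,L),\qquad U(0,\cdot)=0, \tag{1.1}
$$

with one of the boundary conditions

$$
\text{(i)}\quad U(t,0)=g(t),\ \ U(t,L)=0;\qquad\qquad \text{(ii)}\quad U(t,0)=0,\ \ U(t,L)=g(t).
$$

The time derivative is the Caputo derivative

$$
\partial_t^{\alpha(x)}U(t,x)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-s)^{-\alpha(x)}\partial_sU(s,x)\,ds .
$$

Such equations model diffusion in media whose trapping properties change from place to place [2]. A piecewise constant order corresponds to a layered medium.

Hong, Jin and Kian [3] proved that the flux $\partial_xU(t,0)$ determines $L$ and a monotone order $\alpha$. Their proof expands the Laplace transform of the flux to first order as $p\to0$. They solve a Sturm–Liouville problem on each layer, join the layers by a tridiagonal system, and analyse the resulting recursions. The orders and interfaces are then read off from the expansion. The hypothesis $\max\alpha<2\min\alpha$ keeps every first-order term above the remainder.

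We instead compare the two candidates directly. If $\alpha$ and $\tilde\alpha$ produce the same flux, Green's formula gives

$$
\int_0^L\big(p^{\alpha(x)}-p^{\tilde\alpha(x)}\big)\,k_p(x)\,dx=0\qquad\text{for all }p>0,
$$

where the weight $k_p$ has a positive limit as $p\to0$. The integrand vanishes exactly wherever the orders agree. Two monotone orders may cross, so the integrand need not have one sign. However, the lowest power of $p$ that survives does have one sign, and this is a contradiction. There is no remainder to control and no induction over the layers, and one argument covers both boundary conditions and both directions of monotonicity.

We next describe the related work and what is borrowed from it. Kian, Soccorsi and Yamamoto [8] solved the direct problem by the Laplace transform and recovered $\alpha$ from infinitely many measurements. Ikehata and Kian [6] studied the order by the enclosure method. The closest works are two sequels to [3], both in higher dimensions. In [4], resolvent estimates give expansions of the flux at $p=0$ and $p=1$, and uniqueness is proved for ordered families of candidates. Our derivation of the expansion in Section 4 is in that spirit. (This account of [4] rests on the summary in [5] and on a recollection of its abstract, not on its full text.) In [5], linearization at $p=1$ gives an orthogonality relation for $\alpha-\tilde\alpha$, which is analysed using flux data on the whole boundary.

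The reduction to the Laplace domain by time analyticity follows [8, 3]. The integral identity is the classical one associated with Alessandrini [1], and the coercivity estimate is the usual one for sectorial forms [7]. Our contribution is to use the identity without linearizing, at the lowest level where the two orders differ. No result of [3, 4, 5, 8] is used in the proofs.

Section 2 states the results and Section 3 treats the direct problem. Section 4 proves the expansion and Section 5 the uniqueness theorems. The main theorem, Theorem 2.2, does not depend on Section 4. Function spaces are over $(0,L)$ unless indicated, a hat denotes the Laplace transform in $t$, and constants $C$ do not depend on $p$.

## 2. Main results and discussion

The following assumptions are in force throughout.

**Assumption 2.1.** The coefficients satisfy $\rho,q\in L^\infty$, $\rho\ge\rho_0>0$ and $q\ge0$. The function $\sigma$ is Lipschitz on $[0,L]$, and $\sigma\ge\sigma_0>0$.

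**Assumption 2.2.** There is a partition $0=x_0<\dots<x_{n+1}=L$ such that $\alpha=\alpha_i\in(0,1)$ on $(x_i,x_{i+1})$. The excitation is $g(t)=\sum_{k=2}^Ng_kt^k$, with real coefficients and $g_N\ne0$.

Values at partition points are disregarded. We write $\underline\alpha=\min_i\alpha_i$ and $\overline\alpha=\max_i\alpha_i$. As in [3], a solution is a function $U\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ of sub-exponential growth, that is,

$$
\|U(t)\|_{H^2}+\|\partial_tU(t)\|_{L^2}\le C_\varepsilon e^{\varepsilon t}\qquad\text{for every }\varepsilon>0 .
$$

Existence and uniqueness are proved in Proposition 3.3.

Let $u$ and $v$ solve $(\sigma y')'=qy$ with boundary values $u(0)=v(L)=1$ and $u(L)=v(0)=0$. Case (i) of the first result is [3, Theorem 2.1].

**Theorem 2.1 (Expansion of the flux).** *Put $y=u$ in case (i) and $y=v$ in case (ii). As $p\to0^+$,*

$$
\partial_x\widehat U(p,0)=\widehat g(p)\Big(y'(0)-\frac1{\sigma(0)}\sum_{i=0}^np^{\alpha_i}\int_{x_i}^{x_{i+1}}\rho\,y\,u\,dx+O(p^{2\underline\alpha})\Big),
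$$

$$
\partial_x\widehat U(p,L)=\widehat g(p)\Big(y'(L)+\frac1{\sigma(L)}\sum_{i=0}^np^{\alpha_i}\int_{x_i}^{x_{i+1}}\rho\,y\,v\,dx+O(p^{2\underline\alpha})\Big).
$$

*The functions $u$ and $v$ belong to $C^{1,1}[0,L]$, are positive in $(0,L)$, and satisfy $\sigma(0)v'(0)=-\sigma(L)u'(L)$.*

For the inverse problem we consider two systems and mark the second with a tilde. We say that they *have the same data* if $\partial_xU(t_k,0)=\partial_x\tilde U(t_k,0)$ for a sequence of distinct times $t_k>0$ with a positive limit. The main result is [3, Theorem 2.2], without its hypothesis $\overline\alpha<2\underline\alpha$.

**Theorem 2.2 (Identification of the order).** *Consider two systems with lengths $L,\tilde L$ and orders $\alpha,\tilde\alpha$. Suppose that they share the coefficients $\rho,\sigma,q$, given on the longer interval, as well as the excitation $g$ and the type of boundary condition. Suppose that the orders are both nondecreasing or both nonincreasing. If the systems have the same data, then $L=\tilde L$ and $\alpha=\tilde\alpha$.*

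The last result is [3, Theorem 2.3]. It requires no monotonicity.

**Theorem 2.3 (The range in an unknown medium).** *Consider two systems whose lengths, coefficients, excitations and types of boundary condition may all differ. Suppose that each order satisfies $\overline\alpha<2\underline\alpha$. If the systems have the same data, then $\alpha$ and $\tilde\alpha$ have the same range.*

## 3. Preliminaries: The direct problem and Green's formula

### 3.1. The problem in the Laplace domain

Let $\Sigma=\{p\in\mathbb C\setminus\{0\}:|\arg p|<3\pi/4\}$. For $p\in\Sigma\cup\{0\}$, with the convention $0^\alpha=0$, put

$$
A_p=-\partial_x(\sigma\partial_x)+q+\rho\,p^{\alpha},\qquad \mu(p)=\max\big(|p|^{\underline\alpha},|p|^{\overline\alpha}\big).
$$

Let $u_p$ and $v_p$ solve $A_py=0$ with the boundary values of $u$ and $v$ respectively, so that $u_0=u$ and $v_0=v$. Write $y_p=u_p$ in case (i) and $y_p=v_p$ in case (ii).

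**Lemma 3.1.** *In both cases $y_p$ exists, is unique in $H^2$, and belongs to $C^{1,1}[0,L]$. Moreover:*

*(a) The map $p\mapsto y_p\in H^2$ is holomorphic in $\Sigma$, and*

$$
\|y_p-y_0\|_{H^1}\le C\mu(p),\qquad \|y_p-y_0\|_{H^2}\le C\big(\mu(p)+\mu(p)^2\big).
$$

*(b) For $p\ge0$, the derivative $y_p'$ has no zero in $[0,L]$. Hence $y_p$ is strictly monotone, and positive in $(0,L)$.*

*Proof.* Let $\theta=\arg p$, with $\theta=0$ if $p=0$. The argument of $p^{\alpha(x)}$ lies between $0$ and $\theta$. Hence, for $w\in H^1_0$,

$$
\operatorname{Re}\Big(e^{-i\theta/2}\int_0^L\big(\sigma|w'|^2+(q+\rho p^\alpha)|w|^2\big)\,dx\Big)\ge\sigma_0\cos(3\pi/8)\,\|w'\|_{L^2}^2 .
$$

By the Poincaré inequality and the Lax–Milgram theorem, $A_p:H^2\cap H^1_0\to L^2$ is an isomorphism, and $\|A_p^{-1}f\|_{H^1}\le C\|f\|_{L^2}$. The $H^2$ regularity is read off from the equation, since $\sigma$ is Lipschitz. Subtracting an affine function gives existence and uniqueness of $y_p$, and the equation shows that $y_p''$ is bounded.

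We have

$$
y_p-y_0=-A_p^{-1}(\rho p^\alpha y_0)=-A_0^{-1}(\rho p^\alpha y_p).
$$

The first expression gives the $H^1$ bound. It also gives holomorphy, because $A_p$ is a holomorphic family of isomorphisms. The second expression then gives the $H^2$ bound.

For (b), let $b$ be the endpoint at which the real function $y=y_p$ vanishes. Then $y'(b)\ne0$, by uniqueness for the Cauchy problem. For $x\ne b$,

$$
\sigma(x)y(x)y'(x)=\int_b^x\big(\sigma (y')^2+(q+\rho p^\alpha)y^2\big)\,ds\ne0 .\qquad\square
$$

**Lemma 3.2 (Green's formula).** *Let $V,\tilde V\in L^\infty$, and let $y,\tilde y,z\in H^2$ satisfy*

$$
(\sigma y')'=(q+V)y,\qquad(\sigma\tilde y')'=(q+\tilde V)\tilde y,\qquad(\sigma z')'=(q+\tilde V)z .
$$

*If $y=\tilde y$ at both endpoints, then*

$$
\Big[\sigma\,(y'-\tilde y')\,z\Big]_0^L=\int_0^L(V-\tilde V)\,y\,z\,dx .
$$

*Proof.* The function $w=y-\tilde y$ vanishes at both endpoints, and $(\sigma w'z-\sigma wz')'=(V-\tilde V)yz$. Integrate over $(0,L)$. $\square$

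### 3.2. Existence, uniqueness and analyticity

**Proposition 3.3.** *In both cases, problem (1.1) has a unique solution. It is analytic in $t>0$ with values in $H^2$, and $\widehat U(p,\cdot)=\widehat g(p)\,y_p$ for $p>0$.*

*Proof.* If $U$ is in the solution class and $U(0,\cdot)=0$, the left side of (1.1) has Laplace transform $A_p\widehat U(p,\cdot)$. Since the transform is injective, such a $U$ is a solution exactly when $\widehat U(p,\cdot)=F(p):=\widehat g(p)y_p$ for all $p>0$. This proves uniqueness.

We have $\widehat g(p)=\sum_{k=2}^Nk!\,g_kp^{-k-1}$. By Lemma 3.1(a), for $p\in\Sigma$ with $|p|\ge\varepsilon>0$,

$$
\|F(p)\|_{H^2}\le C_\varepsilon|p|^{2\overline\alpha-3},\qquad\|pF(p)\|_{L^2}\le C_\varepsilon|p|^{\overline\alpha-2}.
$$

Both exponents are less than $-1$. Therefore

$$
U(t)=\frac1{2\pi i}\int_{\operatorname{Re}p=\varepsilon}e^{pt}F(p)\,dp
$$

defines a function in $C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$ with the growth bound $C_\varepsilon e^{\varepsilon t}$. By Cauchy's theorem it does not depend on $\varepsilon$. Letting $\varepsilon\to\infty$ shows that $U(t)=0$ for $t\le0$, and Fourier inversion gives $\widehat U=F$. So $U$ is a solution.

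For $t>0$, the same bounds allow us to bend the line of integration into the two rays $1+re^{\pm2\pi i/3}$, $r\ge0$. The new integral converges in $H^2$, locally uniformly for complex $t\neq0$ with $|\arg t|<\pi/6$. This proves analyticity. $\square$

## 4. Proof of Theorem 2.1

Apply Lemma 3.2 to $y_p$ and $y_0$, with $V=\rho p^\alpha$ and $\tilde V=0$. The choices $z=u$ and $z=v$ give

$$
y_p'(0)=y_0'(0)-\frac1{\sigma(0)}\int_0^L\rho p^\alpha y_p\,u\,dx,\qquad
y_p'(L)=y_0'(L)+\frac1{\sigma(L)}\int_0^L\rho p^\alpha y_p\,v\,dx .
$$

By Lemma 3.1(a), replacing $y_p$ by $y_0$ in the integrals changes them by $O(p^{2\underline\alpha})$. Multiplying by $\widehat g(p)$ gives both expansions.

Regularity and positivity of $u$ and $v$ are contained in Lemma 3.1. Finally, the Wronskian $\sigma(uv'-u'v)$ is constant, and its values at the two endpoints are $\sigma(0)v'(0)$ and $-\sigma(L)u'(L)$. $\square$

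## 5. Uniqueness of the order

Suppose that two systems have the same data. By Proposition 3.3 their fluxes are analytic in $t>0$, so they agree for all $t>0$. Consequently,

$$
\partial_x\widehat U(p,0)=\partial_x\widehat{\tilde U}(p,0)\qquad\text{for all }p>0. \tag{5.1}
$$

### 5.1. Proof of Theorem 2.2

**Step 1: the length.** The function $\widehat g$ has finitely many zeros, and $p\mapsto y_p'(0)$ is continuous on $[0,\infty)$ by Lemma 3.1(a). Hence (5.1) gives

$$
y_p'(0)=\tilde y_p'(0)\qquad\text{for all }p\ge0. \tag{5.2}
$$

Say $L\le\tilde L$. The functions $y_0$ and $\tilde y_0$ solve the same equation $(\sigma y')'=qy$, with the same value and slope at $0$. So they agree on $[0,L]$, and

$$
\tilde y_0(L)=y_0(L)=\tilde y_0(\tilde L),
$$

where the second equality is the common boundary condition. Since $\tilde y_0$ is strictly monotone, $L=\tilde L$.

**Step 2: the order.** Discard the partition points of both orders, and suppose that $D=\{\alpha\ne\tilde\alpha\}$ is nonempty. Let $\beta$ be the smallest value taken on $D$ by either order. After exchanging the systems if necessary, the set

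$$
E=\{x\in D:\alpha(x)=\beta\}
$$

contains an interval.

We claim that $\tilde\alpha>\beta$ on $D$. Otherwise, take $x'\in D$ with $\tilde\alpha(x')=\beta$, and take $x\in E$. Then $\alpha(x)<\alpha(x')$ and $\tilde\alpha(x)>\tilde\alpha(x')$. This is impossible for two functions that are monotone in the same direction. Since the orders take finitely many values, it follows that

$$
p^{-\beta}\big(p^{\alpha}-p^{\tilde\alpha}\big)\to\chi_E\quad\text{uniformly as }p\to0^+ .
$$

Apply Lemma 3.2 to $y_p$ and $\tilde y_p$, with $z=\tilde u_p$. The boundary term vanishes at $0$ by (5.2), and at $L$ because $\tilde u_p(L)=0$. Thus

$$
\int_0^L\rho\,\big(p^{\alpha}-p^{\tilde\alpha}\big)\,y_p\,\tilde u_p\,dx=0\qquad\text{for all }p>0. \tag{5.3}
$$

Divide by $p^\beta$ and let $p\to0^+$. By Lemma 3.1(a), $y_p\tilde u_p\to y_0u$ uniformly, so

$$
\int_E\rho\,y_0\,u\,dx=0 .
$$

The integrand is positive by Lemma 3.1(b), which is a contradiction. Hence $\alpha=\tilde\alpha$. $\square$

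**Remark 5.1.** Step 1 uses neither monotonicity nor the equality of the densities. Suppose that the densities are constants $\rho$ and $\tilde\rho$, and drop the monotonicity assumption. We still have $L=\tilde L$, and Lemma 3.2 at $p=1$ gives $(\rho-\tilde\rho)\int_0^Ly_1\tilde u_1\,dx=0$. Hence $\rho=\tilde\rho$. This is [3, Corollary 5.1], again without the hypothesis $\overline\alpha<2\underline\alpha$.

### 5.2. Proof of Theorem 2.3

Let $R$ be the range of $\alpha$, and put $\gamma=N!\,g_N\ne0$. Since $\widehat g(p)=\gamma p^{-N-1}(1+O(p))$, Theorem 2.1 gives

$$
\partial_x\widehat U(p,0)=p^{-N-1}\Big(c+\sum_{\beta\in R}c_\beta\,p^\beta+O\big(p+p^{2\underline\alpha}\big)\Big),
$$

where

$$
c=\gamma\,y_0'(0),\qquad c_\beta=-\frac{\gamma}{\sigma(0)}\int_{\{\alpha=\beta\}}\rho\,y_0\,u\,dx .
$$

All these coefficients are nonzero by Lemma 3.1(b). The second system has an expansion of the same form, with range $\tilde R$.

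By (5.1), the leading terms give $N=\tilde N$ and $c=\tilde c$. The next terms give $\min R=\min\tilde R=\underline\alpha$. By hypothesis, every element of $R\cup\tilde R$ is then smaller than $\min(1,2\underline\alpha)$. So the two finite sums agree term by term, and $R=\tilde R$. $\square$

### 5.3. The role of monotonicity

This subsection is a complement and is not needed for the theorems above.

In case (ii), the orders cannot be allowed to be monotone in opposite directions. Take $\rho,\sigma,q$ constant and $\tilde\alpha(x)=\alpha(L-x)$. Then $\tilde v_p(x)=u_p(L-x)$, and the constancy of the Wronskian gives $\tilde v_p'(0)=-u_p'(L)=v_p'(0)$. The two systems therefore have the same data.

In case (i), monotonicity can be dropped. The proof uses the classical principle that the Weyl function at high energy sees only the medium next to the endpoint; compare [9].

**Proposition 5.2.** *In case (i), Theorem 2.2 holds for arbitrary piecewise constant orders.*

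*Proof.* Step 1 gives (5.2) and $L=\tilde L$. If the orders differ, there is $a\in[0,L)$ such that they agree on $(0,a)$ and take constant values $\beta\ne\tilde\beta$ on some interval $(a,a+\delta)$. By uniqueness for the Cauchy problem, the quantity $m(p)=-\sigma(a)u_p'(a)/u_p(a)$ is the same for both systems. By Dirichlet's principle,

$$
m(p)=\min\Big\{\int_a^L\big(\sigma(w')^2+(q+\rho p^\alpha)w^2\big)dx:\ w\in H^1(a,L),\ w(a)=1,\ w(L)=0\Big\}.
$$

Take $p>1$ so large that $\ell=p^{-\beta/2}<\delta$. The trial function $w=(1-(x-a)/\ell)_+$ gives $m(p)\le C/\ell$. Conversely, every admissible $w$ satisfies

$$
1=w(a)^2\le\frac2\ell\int_a^{a+\ell}w^2\,dx+2\ell\int_a^{a+\ell}(w')^2\,dx=2\ell\int_a^{a+\ell}\big((w')^2+p^\beta w^2\big)\,dx,
$$

so $m(p)\ge1/(C\ell)$. Thus $m(p)$ is comparable to $p^{\beta/2}$ as $p\to\infty$. For the same reason it is comparable to $p^{\tilde\beta/2}$, which is a contradiction. $\square$

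## 6. Conclusion

The identification theorem of Hong, Jin and Kian follows from the exact identity (5.3) and one limit, with no restriction on the ratio of the largest to the smallest order. An expansion of the flux is used only when the medium is unknown, and there it follows from the same Green's formula. We do not settle whether the hypothesis $\overline\alpha<2\underline\alpha$ can also be removed from Theorem 2.3.

## References

[1] G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal., 27 (1988), pp. 153–172.

[2] A. V. Chechkin, R. Gorenflo and I. M. Sokolov, *Fractional diffusion in inhomogeneous media*, J. Phys. A, 38 (2005), pp. L679–L684.

[3] J. Hong, B. Jin and Y. Kian, *Identification of a spatially-dependent variable order in one-dimensional subdiffusion*, arXiv preprint, July 2024; journal version, 2025. Statement numbers refer to the preprint.

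[4] J. Hong, B. Jin and Y. Kian, *Unique and stable recovery of space-variable order in multidimensional subdiffusion*, 2026.

[5] J. Hong, B. Jin and Y. Kian, *Unique determination of variable order in subdiffusion from a single measurement*, arXiv:2602.23037, 2026.

[6] M. Ikehata and Y. Kian, *The enclosure method for the detection of variable order in fractional diffusion equations*, arXiv:2202.02726, 2022.

[7] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapter VI.

[8] Y. Kian, E. Soccorsi and M. Yamamoto, *On time-fractional diffusion equations with space-dependent variable order*, Ann. Henri Poincaré, 19 (2018), pp. 3855–3881.

[9] B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math., 150 (1999), pp. 1029–1057.
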